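\documentclass[10pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[A converse to Riemann-Roch for quotients]{A converse to Riemann-Roch for
quotients and cobordism of abelian group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

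\begin{abstract}
We prove that the Riemann-Roch theorem for quotients by a diagonalizable
group, applied to the fixed loci of all finite subgroups, accounts for every
linear relation and every congruence among the characteristic numbers of such
quotients. For tori we also determine exactly which systems of numbers occur.
As an application, for every finite abelian group $G$ we describe the unitary
$G$-bordism groups by integrality conditions, and we show that they are
generated by smooth projective $G$-varieties.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a diagonalizable group acting properly on a smooth complex scheme
$X$, and assume that the quotient $Y=X/G$ is projective. The Riemann-Roch
theorem of Edidin and Graham \cite{EG}, an algebraic form of Kawasaki's theorem
\cite{Kawasaki}, writes Euler characteristics of sheaves on $Y$ as sums of
characteristic numbers of the fixed loci $X^g$. These numbers are rational and
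their coefficients involve roots of unity, but the sums are integers. The
theorem therefore restricts the fixed loci and normal bundles which an action
can have.

This paper proves the converse (Theorem \ref{thm.main}). Prescribe rational
values for the characteristic numbers of the fixed loci of all finite subgroups
of $G$. If Riemann-Roch assigns integer Euler characteristics to these data,
then they are the numbers of a difference of two quotients. If $G$ is a torus,
they are the numbers of a single quotient, provided that they do not call for a
negative number of isolated points.

For the trivial group this is the theorem of Hattori \cite{Hattori1} and Stong
\cite{Stong1}, that Riemann-Roch gives all relations among Chern numbers,
combined with Milnor's theorem that unitary bordism classes contain projective
varieties \cite[Chapter VII]{Stong2}. Taking $G$ finite, we obtain versions of
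both theorems for all finite abelian groups (Theorem \ref{thm.bordism}).

The problem of realizing fixed point data goes back to Conner and Floyd
\cite{CF}. The closest earlier results are topological. Equivariant $K$-theory
characteristic numbers and their integrality were studied by tom Dieck
\cite{tD}, and Hattori \cite{Hattori2} proved an integrality theorem for
unitary torus manifolds. The unitary bordism of a compact abelian group is a
free module over non-equivariant bordism \cite{Loeffler,Comezana}, and
Kosniowski \cite{Kosniowski} found generators for groups of prime order.
Cobordisms between symplectic quotients and toric orbifolds appear in
\cite{GGK}. In algebraic geometry, Haution \cite{Haution} determined the
cobordism ring of involutions. We do not know an earlier source for Theorem
\ref{thm.main}, or for Theorem \ref{thm.bordism} for general finite abelian
groups.

One might expect the converse to say that it is enough for the numbers
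\begin{equation} \label{e.naive}
\chi(Y,\alpha^G)
\end{equation}
to be integers, where $\alpha$ is a polynomial in the characters of $G$ and the
exterior powers of the tangent bundle. This fails for every group of prime
order. It is not even enough to add the corresponding conditions for the loci
$X^g$ which occur in the Riemann-Roch formula (Proposition \ref{prop.sharp}).
The fixed loci of noncyclic subgroups must be used as well.

For a torus, the proof is a descending induction on stabilizers, in the manner
of \cite{CF,HT}. It works because any candidate for the deepest fixed locus can
be closed up by a bundle of toric varieties whose other stabilizers are
smaller. For a finite group no such construction exists. For example, a group of
prime order cannot act on a smooth projective variety of positive dimension
with exactly one fixed point. We therefore embed $G$ in a torus, realize the
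data there, and return to $G$ by taking cyclic covers and resolving the cyclic
quotient singularities which arise. Each of these operations creates many new
fixed loci. The main point is that each acts linearly on characteristic
numbers, and that the new contributions cancel when the data come from $G$.

As in Milnor's theorem, the varieties we construct need not be connected. When
$G$ is not a torus we determine the group generated by the systems of numbers
which occur, but not the semigroup. We prove nothing about nonabelian groups.

\section{Background}

\subsection{Quotients by diagonalizable groups}
Schemes are separated and of finite type over $\C$, and may be disconnected or
empty. Throughout, $G$ is a diagonalizable group with character group $\hat G$.
A character $\lambda$ also denotes the equivariant line bundle
$X\times\C_\lambda$. Its invariant sections are the functions of {\it weight}
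$\lambda$, that is, those with $f(gx)=\lambda(g)f(x)$.

We call a $G$-scheme $X$ {\it admissible of dimension $n$} if it is smooth, its
stabilizers are finite, and there is an affine invariant morphism
$\pi\colon X\to Y$ with $(\pi_*\co_X)^G=\co_Y$, where $Y$ is projective of pure
dimension $n$. Equivalently, $X$ is smooth, the action is proper, and there is
a geometric quotient of this kind \cite[Propositions 0.7 and 0.8]{GIT}. If $G$
is finite this just means that $X$ is smooth and projective of pure dimension
$n$. Smooth closed invariant subschemes of $X$ of pure dimension are again
admissible. Since orbits are closed, a character which is trivial on the
stabilizer of $x$ is, locally over $Y$, the weight of a function not vanishing
at $x$.

Let $\T$ be the quotient of the tangent bundle of $X$ by the trivial subbundle
tangent to the orbits. It has rank $n$. We write $\int_{X/G}$ for the degree map
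on the rational equivariant Chow ring \cite{EIT}, which gives the value $1/e$
to an orbit with stabilizer of order $e$.

Suppose $g$ acts trivially on a scheme, and an equivariant bundle $E$ has
$g$-eigenbundles $E_\zeta$. Put $\ch_g(E)=\sum\zeta\ch(E_\zeta)$. The degree of
the formula in \cite[Theorem 3.1]{EG} is
\begin{equation} \label{e.rr}
\chi(Y,\alpha^G)=\sum_{g\in G}\int_{X^g/G}
\frac{\ch_g(\alpha)}{\ch_g(\lambda_{-1}N_g^*)}\Td(T_{X^g}).
\end{equation}
Here $X$ is admissible, $\alpha\in K^G(X)$, and $N_g$ is the normal bundle of
$X^g$.

\subsection{Characteristic numbers of fixed loci}
Fix $n$. A {\it type} is a pair $\theta=(H,V)$, where $H\subset G$ is a finite
subgroup and $V$ is an isomorphism class of $n$-dimensional representations of
$H$. Let $n_\chi$ be the multiplicity of $\chi\in\hat H$ in $V$, and put
$d_\theta=n_1$. We write $(H',V')\ge(H,V)$ if $H'\supset H$ and $V'|_H=V$.

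Let $X$ be admissible of dimension $n$. The points of $X^H$ at which the fiber
of $\T$ is isomorphic to $V$ form an open and closed subscheme $X_\theta$,
which is admissible of dimension $d_\theta$. On $X_\theta$ the bundle $\T$
splits into $H$-eigenbundles $\T_\chi$ of ranks $n_\chi$.

Let $A_\theta$ be the graded polynomial ring over $\Sym(\hat G\otimes\Q)$ in
variables $c_{\chi,i}$ of degree $i$, for $1\le i\le n_\chi$. It maps to the
equivariant Chow ring of $X_\theta$ by $\lambda\mapsto c_1(\lambda)$ and
$c_{\chi,i}\mapsto c_i(\T_\chi)$. Integration gives a linear form
$u_\theta(X)$ on $A_\theta$.

A {\it system} is a family $u=(u_\theta)$ of linear forms
$u_\theta\colon A_\theta\to\Q$, almost all zero, such that $u_\theta$ vanishes
outside degree $d_\theta$. We extend $u_\theta$ to power series with complex
coefficients. The system of $X$ is $u(X)=(u_\theta(X))$.

For the types with $d_\theta=0$, define numbers $\nu_\theta(u)$, almost all
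zero, by the triangular equations
$$
u_\theta(1)=\sum_{\theta'=(H',V')\ge\theta}\nu_{\theta'}(u)/|H'|.
$$
If $u=u(X)$, then $\nu_\theta(u)$ counts the orbits in $X_\theta$ whose
stabilizer is exactly $H$.

\subsection{Riemann-Roch numbers} \label{ss.rr}
Let $K_\theta$ be the polynomial ring over the representation ring
$R(G)=\Z[\hat G]$ in variables $\Lambda_{\chi,i}$, for $1\le i\le n_\chi$. It
maps to $K^G(X_\theta)$ by $\Lambda_{\chi,i}\mapsto\Lambda^i\T_\chi$. We write
out \eqref{e.rr} for $X_\theta$ in a form which makes sense for any system.

Let $g\in G$ have finite order, let $H'$ be generated by $H$ and $g$, and let
$\theta'=(H',V')\ge\theta$. For $\psi\in\hat H'$ let $x_{\psi,l}$ be formal
Chern roots of the classes $c_{\psi,i}\in A_{\theta'}$. Define $\ch_g$ on
$K_\theta$ as follows. It sends $\lambda\in\hat G$ to
$\lambda(g)e^{c_1(\lambda)}$, and it sends $\Lambda_{\chi,i}$ to the $i$-th
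elementary symmetric function of the $\psi(g)e^{x_{\psi,l}}$ with
$\psi|_H=\chi$. For $\alpha\in K_\theta$ put
\begin{equation} \label{e.formal}
\chi_\theta(u,\alpha)=\sum_{(g,\theta')}u_{\theta'}\Bigl(\ch_g(\alpha)
\prod_l\frac{x_{1,l}}{1-e^{-x_{1,l}}}
\prod_{\substack{\psi|_H=1\\ \psi\ne1}}\prod_l
\frac{1}{1-\psi(g)^{-1}e^{-x_{\psi,l}}}\Bigr).
\end{equation}
This is a finite sum. We call $u$ {\it integral} if
$\chi_\theta(u,\alpha)\in\Z$ for all $\theta$ and all $\alpha\in K_\theta$.
By \eqref{e.rr},
\begin{equation} \label{e.necessary}
\chi_\theta(u(X),\alpha)=\chi(X_\theta/G,\alpha^G),
\end{equation}
so $u(X)$ is integral.

More generally, call an expression $\beta$ {\it tautological} if it is built
from characters and the $\T_\chi$ by ring operations, $\lambda$-operations and
duals. Formula \eqref{e.rr} shows that $\chi(X_\theta/G,\beta^G)$ is a linear
function of the $u_{\theta'}(X)$ with $\theta'\ge\theta$, and that this
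function does not depend on $X$.

Extend each $\chi\in\hat H$ to a character $\tilde\chi$ of $G$, taking
$\tilde1=1$. Let $K^0_\theta\subset K_\theta$ be the subring generated by the
characters of $G/H$ and the elements $\tilde\chi^{-i}\Lambda_{\chi,i}$. The
latter represent the exterior powers of $\T_\chi\otimes\tilde\chi^{-1}$.

\begin{lemma} \label{l.top}
(1) Let $\theta=(H,V)$, and suppose that $u_{\theta'}=0$ for all
$\theta'>\theta$. Then for $\alpha\in K^0_\theta$,
$$
\chi_\theta(u,\alpha)=|H|\,u_\theta\bigl(\ch(\alpha)\Td(\T_1)\bigr).
$$

(2) A system is determined by the numbers $\chi_\theta(u,\alpha)$.
\end{lemma}
\begin{proof}
(1) Only the elements $g\in H$ contribute to \eqref{e.formal}, and for these
$\ch_g(\alpha)=\ch(\alpha)$.

(2) Suppose that all these numbers vanish, and let $\theta$ be maximal with
$u_\theta\ne0$. The ring $A_\theta$ is generated by the Chern classes of the
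characters of $G/H$ and of the $\T_\chi\otimes\tilde\chi^{-1}$. For a bundle
with Chern roots $x_l$, the $i$-th elementary symmetric function of the
$e^{x_l}-1$ has leading term $c_i$, and it is the Chern character of an integer
combination of exterior powers. Hence (1) shows that $u_\theta$ vanishes on all
monomials of degree $d_\theta$, a contradiction.
\end{proof}

\subsection{The theorems of Hattori, Stong and Milnor}
The Hattori-Stong theorem \cite{Hattori1,Stong1} concerns a linear form $v$ on
the degree $d$ part of $\Q[c_1,c_2,\ldots]$. It says that $v$ is given by the
Chern numbers of a stably complex manifold if and only if $v(z\Td)\in\Z$ for
every integer polynomial $z$ in the elementary symmetric functions of the
$e^{x_l}-1$. Milnor's theorem \cite[Chapter VII]{Stong2} says that for $d>0$
the manifold may be taken to be a smooth projective scheme. We need the
following standard extension to manifolds with vector bundles.

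\begin{lemma} \label{l.hs}
Fix $d>0$ and ranks $m_1,\ldots,m_s$. Let $v$ be a rational linear form on the
polynomials of degree $d$ in the Chern classes of a rank $d$ tangent bundle and
of bundles $E_1,\ldots,E_s$ of these ranks. Suppose that
$v(\ch(\beta)\Td)\in\Z$ for every integer polynomial $\beta$ in the exterior
powers of these $s+1$ bundles. Then $v$ is given by a smooth projective scheme
$Z$ of pure dimension $d$, with bundles $E_a$ which are sums of line bundles.
\end{lemma}
\begin{proof}
Let $\mu=(\mu^1,\ldots,\mu^s)$, where $\mu^a$ is a partition with at most $m_a$
parts. Let $m_\mu(x)$ be the corresponding product of monomial symmetric
functions in the Chern roots of the $E_a$. Put $v_\mu(\phi)=v(m_\mu(x)\phi)$,
where $\phi$ is a polynomial in the tangent classes.

Let $w$ be the largest size of a $\mu$ with $v_\mu\ne0$. For $|\mu|=w$ and $z$
as above, $v_\mu(z\Td)=v(m_\mu(e^x-1)z\Td)$ is an integer. So $v_\mu$ is given
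by a bordism class $M_\mu$ of complex dimension $d-w$.

Let $Z_\mu=\prod_{a,l}\PP^{\mu^a_l}$, and let $E_a$ be the sum over $l$ of the
bundles $\co(1)$ from the factors $\PP^{\mu^a_l}$. Let $v'$ be the form given
by $M_\mu\times Z_\mu$. Then $v'_\mu=v_\mu$, and $v'_{\mu'}=0$ for every other
$\mu'$ of size at least $w$.

If $w<d$, we may take $M_\mu$ to be projective. If $w=d$, then $M_\mu$ is an
integer. If it is negative, we change its sign and replace one factor
$(\PP^k,\co(1))$ with $k>0$ by a $k$-fold with a line bundle of degree $-1$.
For $k=1$ use $(\PP^1,\co(-1))$. For $k>1$ use the blowup of $\PP^k$ at a point,
with the ideal sheaf of the exceptional divisor.

Subtract these forms from $v$ for all $\mu$ of size $w$. The remainder satisfies
the hypothesis by Riemann-Roch, so the lemma follows by induction on $w$.
\end{proof}

\subsection{Variation of the quotient}
Let $S=\C^*$ and $\Gamma=K\times S$, with $K$ diagonalizable. Let $W$ be a
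smooth $\Gamma$-scheme with an affine invariant morphism $\pi$ to a projective
scheme, such that $(\pi_*\co_W)^\Gamma$ is coherent. Grade $\pi_*\co_W$ by
$S$-weight. Let $C^+$ and $C^-$ be the zero schemes of the functions of
positive and of negative weight, and put $W^\pm=W\smallsetminus C^\pm$.

The normal bundle of $F=W^S$ splits as $N_+\oplus N_-$ according to the sign of
the weights. By the slice theorem \cite{Luna}, $C^\pm$ is smooth, and its normal
bundle restricts to $N_\pm$ on $F$. Write
$\chi^\Gamma(U,E)=\sum(-1)^i\dim H^i(U,E)^\Gamma$. The following formula is well
known (cf.\ \cite{Teleman}).

\begin{lemma} \label{l.wall}
For $E\in K^\Gamma(W)$,
$$
\chi^\Gamma(W,E)-\chi^\Gamma(W^\pm,E)=\chi^\Gamma\bigl(F,\,(-1)^{\rk N_\pm}
E\otimes\det N_\pm\otimes\Sym(N_\pm\oplus N_\mp^*)\bigr).
$$
Only finitely many symmetric powers contribute to the $S$-invariant part of the
class on the right.
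\end{lemma}
\begin{proof}
We may assume that $E$ is a vector bundle. The left side is the invariant Euler
characteristic of the cohomology of $E$ with supports in $C=C^\pm$. Let $N_C$
be the normal bundle of $C$. The only nonzero local cohomology sheaf lies in
degree $\rk N_C$. It has an exhaustive filtration with quotients
$E|_C\otimes\det N_C\otimes\Sym^aN_C$. Filter each quotient by the powers of
the ideal of $F$ in $C$. The weights of $N_\pm\oplus N_\mp^*$ are nonzero and
have the same sign. Hence both filtrations are finite in each weight, and the
formula follows.
\end{proof}

\section{The converse to the Riemann-Roch theorem}
Our main result is the following.

\begin{thm} \label{thm.main}
Let $G$ be a diagonalizable group, and let $u$ be a system of dimension $n$.

(1) There are admissible $G$-schemes $X$ and $X'$ with $u=u(X)-u(X')$ if and
only if $u$ is integral.

(2) Suppose that $G$ is a torus. There is an admissible $G$-scheme $X$ with
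$u=u(X)$ if and only if $u$ is integral and $\nu_\theta(u)\ge0$ for all types
$\theta$ with $d_\theta=0$.
\end{thm}

\begin{remark}
By (1), the group generated by the $u(X)$ is the group of integral systems. So
an element of this group is divisible in it by an integer $m$ exactly when all
of its Riemann-Roch numbers are divisible by $m$.
\end{remark}

\begin{remark} \label{rem.induce}
If $G\subset G'$, a system $u$ for $G$ induces a system $\iota u$ for $G'$. We
put $(\iota u)_{(H,V)}=0$ unless $H\subset G$, and otherwise we compose
$u_{(H,V)}$ with restriction of characters. Formula \eqref{e.formal} shows that
$\iota u$ is integral if $u$ is.
\end{remark}

The conditions are necessary by \eqref{e.necessary} and the meaning of
$\nu_\theta$. We prove that they are sufficient in four steps.

\medskip

{\em Step 1.} For a torus we construct quotients with a prescribed deepest
fixed locus.

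\begin{lemma} \label{l.block}
Let $T$ be a torus and $H\subset T$ a finite subgroup, and let
$\lambda_1,\ldots,\lambda_m\in\hat T$ be nontrivial on $H$. Let $Z$ be smooth
and projective of pure dimension $d$, with a $T/H$-torsor $P\to Z$ and line
bundles $L_1,\ldots,L_m$. There is an admissible $T$-scheme $X$ of dimension
$d+m$ with the following properties.

(1) Every stabilizer is contained in $H$.

(2) $X^H=P$, with normal bundle $\bigoplus L_i\otimes\lambda_i$.

(3) At every point outside $P$, the stabilizer fixes a nonzero vector in the
fiber of $\T$.
\end{lemma}
\begin{proof}
If $m=0$, take $X=P$. Otherwise let $D=T/H\times(\C^*)^m$, and map $T$ to $D$
by $t\mapsto(tH,\lambda_1(t),\ldots,\lambda_m(t))$. Let $\tilde N$ be the
cocharacter lattice of $D$, and let $N$ be the cocharacter lattice of the
quotient of $D$ by the image of $T$. Let $\tilde b_1,\ldots,\tilde b_m$ be the
standard cocharacters of $(\C^*)^m$. Their images $b_i$ form a basis of
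$N\otimes\Q$. Let $\sigma$ be the cone they span. Call the rays of $\sigma$
{\it old}, and all other rays {\it new}.

We claim that there is a projective simplicial fan $\Sigma$ in $N$ which
contains $\sigma$, and a nonzero lattice vector $b_\rho$ on each new ray, with
the following property.
\begin{quote}
$(*)$ If $\tau\in\Sigma$ and $\sum_{\rho\subset\tau}c_\rho b_\rho\in N$, then
$c_\rho\in\Z$ for each new ray $\rho$ of $\tau$.
\end{quote}
Begin with the complete fan on $b_1,\ldots,b_m$ and $-\sum b_i$. If $(*)$
fails, there is a lattice vector $b=\sum c_\rho b_\rho$ in some cone, with
$0\le c_\rho<1$ and with $c_\rho\ne0$ for a new ray. Make the star subdivision
at $b$, and mark the ray through $b$ with $b$. This preserves projectivity and
does not affect $\sigma$. Each maximal cone which is affected is replaced by
cones whose marked vectors generate sublattices of smaller index. So the
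process stops, which proves the claim.

Lift each new $b_\rho$ to $\tilde N$. The cones of $\Sigma$ then lift to a fan
in $\tilde N$. This fan is nonsingular, by $(*)$ and because the $\tilde b_i$
are part of a basis. Let $B$ be its toric variety. The map from $B$ to the
toric variety of $\Sigma$ is affine, and it is the quotient by $T$.

Let $\tau\in\Sigma$, and let $\tau_0$ be the face spanned by its old rays. An
element $t\in T$ fixes the $D$-orbit corresponding to $\tau$ exactly when its
image in $D$ has the form $\exp(2\pi i\sum_{\rho\subset\tau}c_\rho\tilde b_\rho)$.
In that case $\sum c_\rho b_\rho\in N$, and by $(*)$ the new rays can be dropped
from the sum. So the orbits of $\tau$ and $\tau_0$ have the same stabilizer in
$T$, namely
$$
\{h\in H \mid \lambda_i(h)=1 \mbox{ whenever } b_i\notin\tau_0\}.
$$
If $\tau\ne\sigma$, then $\tau_0\ne\sigma$, and this is a proper subgroup of
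$H$. It acts trivially on the closure of the orbit of $\tau_0$, whose quotient
by $T$ has positive dimension. The chart of $\sigma$ is $T/H\times\A^m$.

Finally, $P$ and the $L_i$ define a $D$-torsor over $Z$. Let $X$ be the
associated bundle with fiber $B$. Its quotient is a bundle of projective toric
varieties over $Z$, and is projective. Properties (1)--(3) follow from the
description of the stabilizers on $B$.
\end{proof}

{\em Step 2.} We prove the theorem for tori, keeping track of stabilizers.

\begin{prop} \label{prop.torus}
Let $G$ be a closed subgroup of a torus $T$. Let $u$ be an integral system for
$T$ such that $u_{(H,V)}=0$ unless $H\subset G$. Then $u$ is an integer
combination of systems of admissible $T$-schemes whose stabilizers lie in $G$.
If all $\nu_\theta(u)\ge0$, the coefficients can be taken nonnegative.
\end{prop}
\begin{proof}
Choose $\theta=(H,V)$ with $u_\theta\ne0$ and $|H|$ as large as possible, and
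put $v=|H|u_\theta$. Choose a basis of the characters of the torus $T/H$. Then
$A_\theta$ is the polynomial ring in the Chern classes of these characters, of
$\T_1$, and of the $\T_\chi\otimes\tilde\chi^{-1}$ with $\chi\ne1$.

Suppose that $d_\theta>0$. By Lemma \ref{l.top}(1), the form $v$ satisfies the
hypothesis of Lemma \ref{l.hs}. So $v$ is given by a smooth projective $Z$ with
a $T/H$-torsor and with split bundles $E_\chi$ of ranks $n_\chi$, for
$\chi\ne1$. Lemma \ref{l.block} gives an $X$ in which $X^H$ has normal bundle
$\bigoplus E_\chi\otimes\tilde\chi$. Then $u_\theta(X)=u_\theta$. Every other
type which occurs in $X$ belongs to a proper subgroup of $H$, and all
$\nu_{\theta'}(u(X))$ vanish. Replace $u$ by $u-u(X)$.

Suppose that $d_\theta=0$. Then $v(1)=\nu_\theta(u)$, and this is an integer by
Lemma \ref{l.top}(1). Apply Lemma \ref{l.block} with $Z$ a point, and replace
$u$ by $u-v(1)u(X)$. By property (3), the other numbers $\nu_{\theta'}$ are
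unchanged.

In both cases the new system is integral and vanishes at $\theta$. Its other
components have changed only at proper subgroups of $H$. So the process stops
after finitely many steps.
\end{proof}

This proves part (2) of the theorem.

\medskip

{\em Step 3.} We show that cyclic stabilizers which cancel numerically can be
removed. On quotients, the construction is the weighted blowup used in Fujiki's
resolution of cyclic quotient singularities \cite{Fujiki}. We carry it out as a
variation of quotient \cite{Thaddeus}, so that Lemma \ref{l.wall} computes its
effect.

\begin{prop} \label{prop.remove}
Let $\Gamma=K\times S$, with $K$ diagonalizable and $S=\C^*$. Let
$u=\sum n_iu(X_i)$ be an integer combination of systems of admissible
$\Gamma$-schemes. Suppose that $u_{(H,V)}=0$ whenever $H\cap S\ne1$. Then
$u=\sum n_iu(X_i')$, where the $X_i'$ are admissible and $S$ acts freely on
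them. Moreover, the image in $K$ of any stabilizer of $X_i'$ is contained in the
image of a stabilizer of $X_i$.
\end{prop}
\begin{proof}
Let $j\ge2$, and let $X\to Y$ be an admissible $\Gamma$-scheme whose stabilizers
in $S$ have order at most $j$. We will construct an admissible $X^+$ whose
stabilizers in $S$ have order less than $j$, and then compare its system with
that of $X$.

\smallskip
{\em Construction of $X^+$.} Write $\pi_*\co_X=\bigoplus_{e\in\Z}\cL_e$
according to $S$-weight, and put $Q=X/S=\Spec_Y\cL_0$. Let $\cA$ be the
subalgebra generated by the $\cL_e$ with $e<j$, and put $\bar X=\Spec_Y\cA$.
This construction commutes with \'etale base change on $Q$.

Consider an orbit with stabilizer $\mu_r\subset S$. By the slice theorem
\cite{Luna}, \'etale locally on $Q$ we may assume that
$$
X=\Spec\C[z^{\pm1},x_1,\ldots,x_q],
$$
where $z$ has weight $r$, and $x_l$ has weight $a_l$ with $0\le a_l<r$. If
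$r<j$, then $\bar X=X$. If $r=j$, a monomial of weight less than $j$ contains
no positive power of $z$, so
\begin{equation} \label{e.local}
\bar X=\Spec\C[z^{-1},x_1,\ldots,x_q].
\end{equation}
Thus $\bar X$ is smooth, and in the notation of Lemma \ref{l.wall} we have
$\bar X^-=X$. Put $X^+=\bar X^+$. In \eqref{e.local}, this is the locus where
some $x_l$ with $a_l>0$ is nonzero. So the stabilizers in $S$ of points of
$X^+$ have order less than $j$.

The map $X^+\to Q$ is equivariant. Hence the image in $K$ of a stabilizer of
$X^+$ fixes a point of $Q$, and so lies in the image of a stabilizer of $X$. In
particular the stabilizers of $X^+$ are finite.

At any point of $X^+$ some $\Gamma$-eigenfunction of positive $S$-weight is
nonzero. The $K$-orbits in $Q$ are closed and have finite stabilizers. So we
can multiply a power of this function by a function on $Q$, defined locally
over $Y$, to make it $K$-invariant and keep it nonzero at the point. It follows
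that $X^+$ is admissible, with quotient $\Proj_Y(\cA_{\ge0}^K)$.

\smallskip
{\em Comparison of systems.} We claim that for every $\theta=(H,V)$ and
$\alpha\in K_\theta$, the difference
\begin{equation} \label{e.difference}
\chi_\theta(u(X^+),\alpha)-\chi_\theta(u(X),\alpha)
\end{equation}
is a linear function, independent of $X$, of the $u_{(H',V')}(X)$ with
$H'\supset\mu_j$.

Let $W\subset\bar X^H$ be the open and closed subscheme on which the virtual
representation $T_{\bar X}-\dim\Gamma$ of $H$ equals $V$. Then $W^-=X_\theta$
and $W^+=X^+_\theta$. The $H$-eigenparts of $T_{\bar X}-\dim\Gamma$ define an
extension of $\alpha$ to $W$. Let $F=\bar X^S$. By Lemma \ref{l.wall}, the
difference \eqref{e.difference} equals $\chi^\Gamma(F\cap W,\beta)$, where $S$
acts trivially on $\beta$. The class $\beta$ is a finite expression in
characters and in the $HS$-eigenbundles of $T_{\bar X}|_{F^H}$. This expression
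depends only on $\alpha$ and on the representation of $HS$ on the fibers.

Let $Z=X^{\mu_j}$. By \eqref{e.local}, $\bar X^{\mu_j}$ is a line bundle over
$F$ of weight $-j$, and $Z$ is the complement of its zero section. So the
projection $p\colon Z\to F$ is the quotient by $S$, and
$$
\chi^\Gamma(F\cap W,\beta)=\chi^\Gamma(p^{-1}(F\cap W),p^*\beta).
$$
The scheme $p^{-1}(F^H)$ is the union of the $X^{H'}$, where $H'$ runs over the
subgroups with $H'S=HS$ and $H'\cap S=\mu_j$. The union is disjoint, because two
different such subgroups generate a group which meets $S$ in more than $j$
elements.

By homotopy invariance, $p^*(T_{\bar X}|_F)=T_X|_Z$ in $K^\Gamma(Z)$. The summand
of $T_{\bar X}|_F$ of weight $-j$ is the line bundle above, and its pullback to
$Z$ is trivial. The other weights lie in $[0,j)$. Restriction gives a bijection
from the characters of $HS$ with weight in $[0,j)$ to $\hat H'$. So on $X^{H'}$
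the remaining $HS$-eigenbundles pull back to the classes $\T_\psi$ for
$\psi\ne1$, and to $\T_1+\dim K$. In particular the representation of $HS$ is
determined by the type $(H',V')$.

Therefore \eqref{e.difference} is a sum of Euler characteristics of
tautological expressions on the schemes $X_{(H',V')}$, and these expressions do
not depend on $X$. The claim follows from Section \ref{ss.rr}.

\smallskip
Now let $j$ be the largest order of a stabilizer in $S$ on any $X_i$, and
suppose that $j\ge2$. By the claim and the hypothesis on $u$, the systems
$\sum n_iu(X_i^+)$ and $u$ have the same Riemann-Roch numbers. They are equal by
Lemma \ref{l.top}(2). The proposition follows by induction on $j$.
\end{proof}

{\em Step 4.} We pass from $\C^*$ to a finite subgroup.

\begin{prop} \label{prop.cover}
Let $K$ be diagonalizable, and let $K_0\subset K$ be a subgroup. Put
$G=K\times\mu_k$ and $G'=K\times S$. Let $u$ be a system for $G$. Suppose that
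$\iota u$ is an integer combination of systems of admissible $G'$-schemes whose
stabilizers lie in $K_0\times\mu_k$. Then $u$ is an integer combination of
systems of admissible $G$-schemes whose stabilizers lie in $K_0\times\mu_k$.
\end{prop}
\begin{proof}
Let $s$ be the projection $G'\to S$, and put $\xi=c_1(s)$. Since $s|_G$ has
finite order,
\begin{equation} \label{e.torsion}
(\iota u)_\theta(\xi\phi)=0\quad\mbox{for all $\theta$ and all $\phi\in A_\theta$.}
\end{equation}
Write $\iota u=\sum n_iu(X_i)$ as in the hypothesis.

We first arrange that each $X_i$ has a function $f$ of weight $s^k$ such that
$df$ does not vanish on $\{f=0\}$. Let $X\to Y$ be one of the $X_i$. Write
$\pi_*\co_X=\bigoplus\cL_e$ as before, choose an ample bundle $\co(1)$ on $Y$,
and put
$$
X(m)=\Spec_Y\bigoplus_e\cL_e\otimes\co(em).
$$
Locally over $Y$ this is isomorphic to $X$. It has the same quotient stack, and
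the line bundle $s$ is replaced by $s\otimes\co(m)$. So $u(X(m))$ is a
polynomial in $m$ of degree at most $n$. Its differences of order $n+1$ vanish.
Hence $u(X)$ is an integer combination of systems $u(X(m))$ with all $m$ as
large as we like.

For large $m$ the coherent sheaf $\cL_k^K\otimes\co(km)$ is generated by global
sections. These are the functions of weight $s^k$ on $X(m)$. They have no common
zero, because $s^k$ is trivial on all stabilizers. By Bertini's theorem a
general one has the required property.

Now let $X$ have such a function $f$. Put
$$
\tilde X=\{(x,z)\in X\times\A^1\mid z^k=f(x)\},
$$
and let $\Gamma=G\times S=K\times\mu_k\times S$ act by
$$
(\kappa,\zeta,t)\cdot(x,z)=((\kappa,t)x,\ \zeta^{-1}tz).
$$
Then $\tilde X$ is smooth and $\tilde X/\mu_k=X$, so $\tilde X$ is admissible
with quotient $Y$. Let $q\colon\Gamma\to G'$ be the projection, and let
$\epsilon$ be the character $\zeta^{-1}t$. Rationally $\hat\Gamma$ and $\hat G'$
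coincide, and $c_1(\epsilon)=\xi$. Since $\tilde X$ is a hypersurface in
$X\times\A^1$, its bundle $\tilde\T$ has class
\begin{equation} \label{e.tangent}
\tilde\T=\T+\epsilon-\epsilon^k.
\end{equation}

We compute $u(\tilde X)$. Let $\tilde H\subset\Gamma$ be finite, and put
$H=q(\tilde H)$. If $H\not\subset G$, then $\tilde X^{\tilde H}$ is empty. So
assume that $H\subset G$. Then $f$ is $H$-invariant, so $df$ does not vanish on
the tangent space of $X^H$ at any zero of $f$. There are two cases.

(a) Suppose that $\epsilon$ is nontrivial on $\tilde H$. Then
$\tilde X^{\tilde H}$ is the divisor $\{f=0\}$ in $X^H$, whose class is $k\xi$.
By \eqref{e.tangent}, each of its characteristic numbers has the form
$u_\theta(X)(\xi\phi)$, where $\theta$ and $\phi$ do not depend on $X$.

(b) Suppose that $\epsilon$ is trivial on $\tilde H$. Then
$\tilde H=\{(\kappa,t,t)\mid(\kappa,t)\in H\}$, which we identify with $H$. The
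scheme $\tilde X_{(\tilde H,V)}$ is the cyclic cover of $X_{(H,V)}$ of degree
$k$. The kernel of $q$ also has order $k$, so pullback preserves integrals. By
\eqref{e.tangent}, the classes $\T_\chi$ with $\chi\ne1$ are unchanged, and
$c(\T_1)$ is multiplied by $(1+\xi)/(1+k\xi)$. Hence
$$
u_{(\tilde H,V)}(\tilde X)(\phi)=u_{(H,V)}(X)(\phi+\xi\phi'),
$$
where $\phi'$ depends on $\phi$ but not on $X$.

Put $\tilde u=\sum n_iu(\tilde X_i)$. By \eqref{e.torsion}, $\tilde u$ vanishes
at the types in case (a), and
\begin{equation} \label{e.graph}
\tilde u_{(\tilde H,V)}=(\iota u)_{(H,V)}
\end{equation}
in case (b). The subgroups in case (b) meet $S$ trivially. So Proposition
\ref{prop.remove}, applied to $\Gamma=G\times S$, gives
$\tilde u=\sum n_iu(X_i')$ with $S$ acting freely on each $X_i'$.

The schemes $X_i'/S$ are admissible for $G$, and their stabilizers lie in
$K_0\times\mu_k$. For a finite subgroup $H\subset G$, the fixed locus
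$(X_i'/S)^H$ is the disjoint union of the $(X_i')^{H'}/S$. Here $H'$ runs over
the graphs of the homomorphisms $H\to S$. After summing over $i$, only the graph
in case (b) contributes. Equation \eqref{e.graph} now gives
$\sum n_iu(X_i'/S)=u$.
\end{proof}

Let $u$ be an integral system for an arbitrary diagonalizable group $G$. Write
$$
G=\mu_{k_1}\times\cdots\times\mu_{k_a}\times(\C^*)^b\subset T=(\C^*)^{a+b}.
$$
By Remark \ref{rem.induce} and Proposition \ref{prop.torus}, the induced system
for $T$ is an integer combination of systems of admissible schemes whose
stabilizers lie in $G$. Apply Proposition \ref{prop.cover} to each of the first
$a$ factors in turn, taking $K_0$ to be the product of the other factors of
$G$. We conclude that $u$ is an integer combination of systems of admissible
$G$-schemes. Taking disjoint unions finishes the proof of Theorem
\ref{thm.main}.

\section{Toric varieties and equivariant cobordism}

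\subsection{Simplicial toric varieties}
The proof shows that relations among the numbers of torus quotients can be
tested on toric varieties.

\begin{thm}
Let $G$ be a torus. The group of integral systems is generated by the $u(X)$
for which $X$ is a smooth toric variety and $G$ acts through its torus, so that
$X/G$ is a projective simplicial toric variety. Thus any linear relation or
congruence which holds for these quotients holds for all admissible
$G$-schemes.
\end{thm}
\begin{proof}
The unitary bordism ring is generated by smooth projective toric varieties
\cite{SU}. If signs are allowed, we can therefore take the schemes in Lemma
\ref{l.hs} to be toric. The bundles constructed over them in Lemma
\ref{l.block} are toric as well.
\end{proof}

\subsection{Unitary bordism of finite abelian groups}
Let $G$ be finite and abelian, and let $\Omega^G_*$ be the bordism ring of
closed tangentially stably complex $G$-manifolds. For such a manifold $M$, each
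$M^H$ is stably complex and has a complex normal bundle. If $M$ has real
dimension $2n$, we define $u(M)$ as before, with
$\int_{M_\theta/G}=|G|^{-1}\int_{M_\theta}$. This is a bordism invariant.

\begin{thm} \label{thm.bordism}
Let $G$ be a finite abelian group.

(1) The map $M\mapsto u(M)$ is an isomorphism from $\Omega^G_{2n}$ onto the
group of integral systems of dimension $n$.

(2) Every class in $\Omega^G_{2n}$ is the difference of the classes of two
smooth projective $G$-schemes.
\end{thm}
\begin{proof}
The ring $\Omega^G_*$ is a free $MU_*$-module on generators of even degree
\cite{Comezana}. In particular it has no torsion.

Suppose that $u(M)=0$. Let $\mathcal F$ be a family of subgroups containing the
stabilizers of $M$, and let $H$ be maximal in $\mathcal F$. We use the exact
sequence of the pair of families $(\mathcal F,\mathcal F\smallsetminus\{H\})$
\cite{CF,Comezana}. Its relative term is
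$$
\bigoplus_{\theta=(H,V)}MU_{2d_\theta}\Bigl(B(G/H)\times
\prod_{\chi\ne1}BU(n_\chi)\Bigr).
$$
The image of $M$ is given by the manifolds $M_\theta/G$ with the bundles
$\T_\chi\otimes\tilde\chi^{-1}$. Their characteristic numbers vanish, so this
image is a torsion class. Hence a nonzero multiple of $M$ is bordant to a
manifold with stabilizers in $\mathcal F\smallsetminus\{H\}$. By induction the
class of $M$ is torsion, and so it is zero. Thus the map in (1) is injective.

The equivariant Todd genus of $M_\theta$ with coefficients in $\alpha$ lies in
$R(G)$. By the fixed point formula \cite{AS}, the multiplicity of the trivial
character in it is $\chi_\theta(u(M),\alpha)$. So $u(M)$ is integral. By Theorem
\ref{thm.main}, the smooth projective $G$-schemes already generate all integral
systems. This proves both statements.
\end{proof}

\subsection{Fixed loci of noncyclic subgroups}
We finish by showing that the conditions in Theorem \ref{thm.main} cannot be
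restricted to subgroups with a bounded number of generators.

\begin{prop} \label{prop.sharp}
Let $G=(\mu_p)^r$, with $p$ prime and $r\ge1$. There is a system $u$ which is
not integral, such that $\chi_{(H,V)}(u,\alpha)\in\Z$ for all proper subgroups
$H\subset G$, all $V$ and all $\alpha$.
\end{prop}
\begin{proof}
For each subgroup $K$ of index $p$, choose a character $\psi_K$ with kernel
$K$. Let $P_K$ be $\PP^2$ with the action given by $(1,\psi_K,\psi_K)$, and let
$P_0$ be $\PP^2$ with the trivial action. Consider the integer combination of
projective $G$-varieties
$$
M=\prod_K(P_K-P_0)^p,
$$
and put $u=u(M)/p$.

Each $P_K$ has exactly one isolated fixed point, and $P_0$ has none. So $M$ has
exactly one isolated $G$-fixed point. If $\theta$ is its type, then
$\chi_\theta(u,1)=1/p$.

Now let $\theta=(H,V)$ with $H\ne G$, and choose $K\supset H$. The group $H$
acts trivially on both $P_K$ and $P_0$. On a product of fixed loci, an element
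$\alpha\in K_\theta$ is an $R(G)$-linear combination of external products. Its
terms on the $p$ factors indexed by $K$ are polynomials $\beta$ in the exterior
powers of the tangent bundle, and they are the same for $P_K$ and $P_0$.

For each such $\beta$, the equivariant Euler characteristics on $P_K$ and $P_0$
are virtual representations of $G/K$ of the same dimension. Their difference is
therefore divisible by $1-\psi_K$. It follows that the equivariant Euler
characteristic of $\alpha$ on $M_\theta$ is divisible by $(1-\psi_K)^p$, which
lies in $pR(G)$. Taking the multiplicity of the trivial character gives
$\chi_\theta(u,\alpha)\in\Z$.
\end{proof}

For $r=1$ this shows that the integrality of the numbers \eqref{e.naive} is not
sufficient. For $r=2$ it shows that Riemann-Roch on all the quotients $X^g/G$ is
not sufficient either.

\end{document}
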